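\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cN{\mathcal{N}}
\def\bZ{\mathbb{Z}}
\def\ee{\mathbf{e}}
\def\SL{SL_2(\bZ)}
\def\ch{\mathop{\mathrm{ch}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\hS{\widehat\Sigma}

\title{Notes on the Twisted Elliptic Genera of K3\\ and the Mathieu Group $M_{24}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the generalized Mathieu moonshine conjecture by reducing it to a published finite computation. In every twisted sector and at every level, the non-BPS multiplicities of the K3 elliptic genus form true projective representations of a centralizer in $M_{24}$. We also show that modularity, positivity and invariance of the vacuum single out the known moonshine among all non-trivial actions of $M_{24}$.
\end{abstract}

\addtocounter{section}{1}

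Let $g$ and $h$ be commuting symmetries of an $\cN=(4,4)$ theory with $c=6$. Their twisted twining genus is the trace over the $g$-twisted Ramond sector,
\begin{equation}
Z_{g,h}(\tau;z)=\Tr_{\mathcal H_g}h\,(-1)^{F_L+F_R}q^{L_0-\frac14}\bar q^{\bar L_0-\frac14}\ee(2zJ^3_0),
\end{equation}
where $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$. For a K3 target, $Z_{1,1}$ is the elliptic genus $8\sum_{i=2}^4\theta_i(\tau;z)^2/\theta_i(\tau;0)^2$.

The non-BPS characters of the $\cN=4$ algebra are $q^{r-1/8}\theta_1(\tau;z)^2/\eta(\tau)^3$ with $r>0$, and we call $r$ the level. The BPS character of isospin zero is
\begin{equation}
\ch(\tau;z)=\frac{-ie^{\pi iz}\theta_1(\tau;z)}{\eta(\tau)^3}\sum_{n\in\bZ}\frac{(-1)^nq^{n(n+1)/2}\ee(nz)}{1-q^n\ee(z)}.
\end{equation}
In these terms $Z_{1,1}=24\ch+\Sigma\,\theta_1^2/\eta^3$, with
\begin{equation}
\Sigma(\tau)=q^{-1/8}\Bigl(-2+\sum_{n\ge1}2A_nq^n\Bigr),\qquad A_n=45,\ 231,\ 770,\ 2277,\ 5796,\ \dots
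\end{equation}
Eguchi, Ooguri and Tachikawa \cite{EOT} recognized these five numbers as dimensions of irreducible representations of $M_{24}$.

No K3 sigma model has $M_{24}$ symmetry. Nevertheless, Jacobi forms that behave like $Z_{1,h}$ were found for all $h\in M_{24}$ in \cite{Cheng,GHV,EH}. Gaberdiel, Persson, Ronellenfitsch and Volpato \cite{GPRV} then found Jacobi forms $Z_{g,h}$ for all commuting pairs, and from now on the symbol denotes their functions. They have expansions
\begin{align}
Z_{g,h}&=\chi_{g,h}\ch+\Sigma_{g,h}\,\frac{\theta_1^2}{\eta^3},\label{dec}\\
\Sigma_{g,h}(\tau)&=-2\delta_{g,1}\,q^{-1/8}+\sum_{r>0}a_{g,h}(r)\,q^{r-1/8}.\label{coef}
\end{align}
Here $r$ runs over a coset of $\frac1N\bZ$ determined by $g$, and $N$ is the order of $g$. For example, $\Sigma_{\rm 2B,1}=8\eta(\tau)^5/\eta(\tau/2)^4$ and $\Sigma_{\rm 3B,1}=6\eta(\tau)^3/\eta(\tau/3)^2$ give
\begin{equation}
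\begin{array}{l|rrrrrc}
j&0&1&2&3&4&\cdots\\ \hline
a_{\rm 2B,1}(\frac14+\frac j2)&8&32&72&160&320&\cdots\\[2pt]
a_{\rm 3B,1}(\frac29+\frac j3)&6&12&30&42&84&\cdots
\end{array}
\end{equation}

The phases in the modular transformations of the $Z_{g,h}$ come from a generator $\alpha$ of $H^3(M_{24},U(1))\simeq\bZ_{12}$. This class also defines a 2-cocycle $c_g$ on each centralizer $C(g)$. Call a projective representation of $C(g)$ \emph{admissible at level $r$} if its cocycle is $c_g$ and $g$ acts on it as $\ee(r)$. The generalized Mathieu moonshine conjecture \cite{GPRV,PV} says that all the coefficients in (\ref{coef}) are characters of admissible representations. Our main result is that this is true.

\medskip\noindent
\textbf{Theorem 1.} \textit{For every $g\in M_{24}$ and every level $r>0$ there is an admissible representation $K_{g,r}$ of $C(g)$ such that}
\begin{equation}
a_{g,h}(r)=\Tr_{K_{g,r}}h\qquad\textit{for all }h\in C(g).
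\end{equation}
\textit{If $r\ge21$, the multiplicity $m_\rho(r)$ in $K_{g,r}$ of any irreducible $\rho$ admissible at level $r$ satisfies}
\begin{equation}
\left|\frac{m_\rho(r)}{\dim\rho}-\frac{4\pi\cosh X}{|C(g)|\,X}\right|\le2.3\,\sqrt X\,e^{X/2},\qquad X=\frac\pi2\sqrt{8r-1}.\label{main}
\end{equation}

\noindent
In particular, for $g\neq1$ every admissible irreducible occurs once $r\ge46$. The facts we take from the literature are listed in Appendix~\ref{AppA}. They include the computer verification in \cite{GPRV} of the first 500 levels of each sector, which we use and have not repeated. Appendix~\ref{AppB} shows that all multiplicities are integers, and Appendix~\ref{AppC} that they are non-negative.

The dimensions $2A_n$ can be split into dimensions of irreducibles in many ways, so one may ask whether some other choice is also modular. Persson and Volpato \cite[\S2.3]{PV} record the uniqueness of the solution as believed but unproved. We prove it in the following form. Write $o(k)$ for the order of $k\in M_{24}$ and $\ell(k)$ for the length of its shortest cycle on the 24 points.

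\medskip\noindent
\textbf{Theorem 2.} \textit{Let $\chi'$ be any virtual character of $M_{24}$ of degree 24. Let $K'_n$, $n\ge1$, be representations of dimension $2A_n$, not all trivial. Suppose there is an integer $\nu$ such that, for each $k\in M_{24}$,}
\begin{equation}
Z'_k=\chi'(k)\ch+q^{-1/8}\Bigl(-2+\sum_{n\ge1}q^n\Tr_{K'_n}k\Bigr)\frac{\theta_1^2}{\eta^3}
\end{equation}
\textit{is a weak Jacobi form of weight 0 and index 1 for $\Gamma_0(o(k))$ with multiplier $\ee\bigl(\frac{\nu cd}{o(k)\ell(k)}\bigr)$, where $(c,d)$ is the lower row of the matrix. Then $\nu\equiv1\pmod{12}$, $\chi'$ is the permutation character, and $K'_n\simeq K_{1,n}$ for all $n$.}

\medskip\noindent
The multipliers allowed here are those of an arbitrary class $\nu\alpha\in H^3(M_{24},U(1))$, including zero. The constant $-2$ expresses the invariance of the vacuum. The proof, in Appendix~\ref{AppD}, is by hand. It also shows why $45\oplus\overline{45}$ must appear: modularity forces the trace of an element of order 7 on $K'_1$ to be congruent to 90 modulo 13.

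The case $g=1$ of the existence statement is Gannon's theorem \cite{Gannon}, which settled the original conjecture of \cite{EOT}. Duncan, Griffin and Ono \cite{DGO} extended it to the untwisted sectors of umbral moonshine. The convergence of the untwisted multiplicities to those of the regular representation is discussed in \cite{AB}. Cheng and Duncan \cite{CD} characterized the $\Sigma_{1,h}$ as Rademacher sums, whose only pole is at the infinite cusp; Theorem~2 does not assume this property. For the monster, the analogue of Theorem~1 is part of Norton's conjecture, which Carnahan \cite{Carnahan} proved using the moonshine vertex algebra.

The authors of \cite{GPRV} expected Gannon's approach to extend to the twisted sectors, and our integrality proof does follow his strategy of combining character theory with Sturm's theorem. The additional work is to find, prime by prime, modular groups of small enough index. For positivity we take another route. The estimates in \cite{Gannon,DGO} go through Kloosterman zeta functions. We instead use positivity at low levels to bound all the $\Sigma_{g,h}$ at once on the fundamental domain, in the spirit of \cite{HKS}. A single arc of the Hardy--Ramanujan method then suffices.

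Theorem~1 gives the modules for the $A_1^{24}$ case of generalized umbral moonshine \cite{CLW}. We do not treat the other 22 cases. Nor do we construct a natural action of $M_{24}$, which remains the central open problem. By Theorem~2, any construction with the properties assumed there must yield the known representations.

\appendix

\section{Data of $M_{24}$ and of the twisted twining genera}\label{AppA}

The classes of prime power order are as follows \cite{Atlas}. The identity has $\ell=1$ and centralizer of order $244823040$.
\begin{equation*}\small
\begin{array}{c|cccccccccccc}
&\rm2A&\rm2B&\rm3A&\rm3B&\rm4A&\rm4B&\rm4C&\rm5A&\rm7AB&\rm8A&\rm11A&\rm23AB\\ \hline
\ell&1&2&1&3&2&1&4&1&1&1&1&1\\
|C|&21504&7680&1080&504&384&128&96&60&42&16&11&23
\end{array}
\end{equation*}
The other classes have $|C|\le24$ and factor into commuting parts as
\begin{gather*}
\rm 6A=2A\cdot3A,\quad 6B=2B\cdot3B,\quad 10A=2B\cdot5A,\quad 12A=4A\cdot3A,\\
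\rm 12B=4C\cdot3B,\quad 14AB=2A\cdot7AB,\quad 15AB=3A\cdot5A,\quad 21AB=3B\cdot7AB.
\end{gather*}
The number $\Lambda(k)=o(k)\ell(k)$ is multiplicative in these factorizations. We write $\psi(n)$ for the index of $\Gamma_0(n)$ in $\SL$, so that $\psi(o(k))\le32$ for all $k$.

We need the following character values. A star marks a complex conjugate pair.
\begin{equation*}\small
\begin{array}{c|rrrrrrrrrrr}
\rm1A&1&23&45^*&231^*&252&253&483&770^*&990^*&1035&1035^*\\ \hline
\rm2A&1&7&-3&7&28&13&35&-14&-18&27&-21\\
\rm2B&1&-1&5&-9&12&-11&3&10&-10&35&-5\\
\rm3A&1&5&0&-3&9&10&6&5&0&0&0\\
\rm3B&1&-1&3&0&0&1&0&-7&3&6&-3\\
\rm5A&1&3&0&1&2&3&-2&0&0&0&0
\end{array}
\end{equation*}
\begin{equation*}\small
\begin{array}{c|rrrrrrrrrr}
\rm1A&1265&1771&2024&2277&3312&3520&5313&5544&5796&10395\\ \hline
\rm2A&49&-21&8&21&48&64&49&-56&-28&-21\\
\rm2B&-15&11&24&-19&16&0&9&24&36&-45\\
\rm3A&5&16&-1&0&0&10&-15&9&-9&0\\
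\rm3B&8&7&8&6&-6&-8&0&0&0&0\\
\rm5A&0&1&-1&-3&-3&0&3&-1&1&0
\end{array}
\end{equation*}
On 7A the characters $23$, $45$, $\overline{45}$ take the values $2$, $\beta$, $-1-\beta$, where $\beta=(-1+\sqrt{-7})/2$. The two characters of degree 231 differ only on elements of order 15, by $\pm\sqrt{-15}$. Those of degree 770 differ only on elements of order 23, by $\pm\sqrt{-23}$.

A weak Jacobi form of the shape (\ref{dec}) is equivalent to its constant $\chi_{g,h}$ together with the holomorphic modular form of weight two
\begin{equation}
F_{g,h}=\eta^3\Bigl(\frac{\chi_{g,h}}{24}\Sigma-\Sigma_{g,h}\Bigr).\label{F}
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ we call $F|\gamma=(c\tau+d)^{-2}F(\gamma\tau)$ a translate of $F$, and we put $(g,h)\gamma=(g^ah^c,g^bh^d)$. As usual $T\tau=\tau+1$ and $S\tau=-1/\tau$. We use five facts about these functions.

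\begin{enumerate}
\item[(i)] The number of fixed points of $k$ is $\chi_{1,k}$. The form $F_k=F_{1,k}$ has rational coefficients and transforms under $\Gamma_0(o(k))$ with multiplier $\ee(cd/\Lambda(k))$. In particular it is invariant under $\Gamma_0(\Lambda(k))$ \cite{Cheng,GHV,EH}.

\item[(ii)] The pair $(\chi_{g,h},F_{g,h}|\gamma)$ equals $(\chi_{(g,h)\gamma},F_{(g,h)\gamma})$ up to a common phase. This phase is 1 for $g=1$ and $\gamma=S$. Conjugating $(g,h)$ changes $Z_{g,h}$ by a phase \cite{GPRV,GPV}.

\item[(iii)] If $\langle g,h\rangle$ is not cyclic, then $Z_{g,h}=0$ except for four conjugacy classes of such subgroups. These are 2-groups, and their centralizers are 2-groups. For them $\chi_{g,h}=0$, and $F_{g,h}$ is a multiple of a translate of $\eta(\tau)^2\eta(2\tau)^2$ \cite{GPRV,GPV}.

\item[(iv)] In (\ref{coef}) only levels $r\ge1/8$ occur. For cyclic $\langle g,h\rangle$ this says that $\Sigma_{1,k}$ has its only pole at the infinite cusp of $\Gamma_0(o(k))$ \cite{CD}. For the other pairs it follows from (iii), because $\eta(2\tau)^2/\eta(\tau)=\theta_2(\tau;0)/2$.

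\item[(v)] At each of the first 500 levels of each sector, with $r>0$, the function $h\mapsto a_{g,h}(r)$ is the character of an admissible representation. The function $h\mapsto\chi_{g,h}$ is a virtual character admissible at level 0 \cite[\S2.1]{GPRV}.
\end{enumerate}

We call $r$ \emph{tested} if $Nr\le490$. Fact (v) covers the tested levels, and every $r<21$ is tested because $N\le23$. Finally, the formula for $\eta^3\Sigma$ in \cite[\S7]{DMZ} shows that
\begin{equation}
\frac{\eta^3\Sigma}{24}=-\frac1{12}+4q+8q^2+6q^3+16q^4+10q^5+\cdots\ \in\ -\frac1{12}+q\,\bZ[[q]].\label{dmz}
\end{equation}

\section{Integrality of the multiplicities}\label{AppB}

We use two standard facts on modular forms for $\Gamma(M)$ \cite{Shimura,BN}. First, if $F$ has cyclotomic coefficients, then all its translates have cyclotomic coefficients with bounded denominators. Second, let $\sigma_t$ be the Galois automorphism raising roots of unity to the power $t$. If $F$ has rational coefficients, then
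\begin{equation}
\sigma_t(F|\gamma)=F|\gamma',\qquad\gamma'\equiv\begin{pmatrix}a&tb\\t^{-1}c&d\end{pmatrix}\pmod M.\label{galois}
\end{equation}

We also need Sturm's theorem \cite{Sturm} in the following form. \textit{Let $f=\sum b(r)q^r$ be a holomorphic form of weight two for a congruence subgroup, with cyclotomic coefficients, and let $\mathfrak p$ be a prime ideal. Let $\Gamma\ni-1$ be a subgroup of $\SL$ of index $n$ that acts on $f$ by scalars, and let $w$ be its width at infinity. If $b(r)$ is $\mathfrak p$-integral for $r\le n/(6w)$, then it is so for all $r$.}

To see this, scale each translate of $f$ to be $\mathfrak p$-integral with non-zero reduction, and multiply them over the $n$ cosets of $\Gamma$. If the claim fails, each of the $w$ factors $f|T^j$, $0\le j<w$, has a reduction of order greater than $n/(6w)$. The twelfth power of the product is then a form of weight $24n$ for $\SL$ whose reduction is non-zero and has order greater than $2n$. This is impossible, since these forms have the triangular integral basis $E_4^{6n-3j}\eta^{24j}$, $0\le j\le2n$.

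Let $\Gamma^s(L)$ be the normal subgroup of matrices that are scalar modulo $L$. For a prime $p$ put
\begin{equation}
(L,\kappa)=(16,48),\quad(9,36),\quad\bigl(p,\tfrac12(p^2-1)\bigr)\qquad\text{for }p=2,\ p=3,\ p\ge5.
\end{equation}
Then $\Gamma^s(L)$ has index $\kappa L$ and width $L$. Since $\eta(4\tau)^2\eta(8\tau)^2$ is a form on $\Gamma_0(32)$, all the forms in (iii) are invariant under $\Gamma^s(16)$.

\paragraph{Rationality.}
Fix $g$. Represent $\alpha$ by a normalized cocycle with values in the twelfth roots of unity; this changes the $Z_{g,h}$ only by constant phases. Then $c_g$ defines a finite central extension $\widetilde C$ of $C(g)$. The natural lift $\tilde g$ of $g$ is central. We extend $Z_{g,h}$ to $h\in\widetilde C$ by letting the central roots of unity act as scalars.

If $\langle g,h\rangle=\langle k\rangle$, then $(g,h)=(1,k)\gamma$ for some $\gamma$, so $F_{g,h}$ is a multiple of $F_k|\gamma$. With (iii), this shows that a group of index at most 32 acts on each $F_{g,h}$ by scalars. By the valence formula, a non-zero $F_{g,h}$ starts at an exponent $r\le16/3$. Its leading coefficient is cyclotomic by (v), hence so are all its coefficients.

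We claim that for $h,u\in\widetilde C$,
\begin{equation}
Z_{g,u^{-1}hu}=Z_{g,h},\qquad Z_{g,\tilde gh}(\tau)=Z_{g,h}(\tau+1),\qquad\sigma_t(Z_{g,h})=Z_{g,h^t}.\label{three}
\end{equation}
By (v), these identities hold for $\chi$, and for the coefficients of $F$ with $r<21$. It is therefore enough that the forms $F$ on the two sides be proportional. For the first two identities this is (ii).

For the third, suppose first that $(g,h)=(1,k)\gamma$. Take $\gamma'$ as in (\ref{galois}) and $\gamma_1\in\Gamma_0(o(k))$ with $(1,k)\gamma_1=(1,k^t)$. Then $(1,k)\gamma_1\gamma'=(g,h^t)$, so both sides are multiples of $F_k|\gamma'$. If $\langle g,h\rangle$ is not cyclic, the difference of the two sides is invariant under $\Gamma^s(16)$. It vanishes beyond the valence bound $r=8$, so it is zero.

By (\ref{three}), each $h\mapsto a_{g,h}(r)$ is a class function on $\widetilde C$. It involves only admissible irreducibles, and their multiplicities are rational. It remains to show that these multiplicities are integral at each prime ideal $\mathfrak p$, lying over $p$ say.

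\paragraph{Single traces.}
Let $E^{(p)}=(pE_2(p\tau)-E_2(\tau))/(p-1)$, a form on $\Gamma_0(p)$, and put
\begin{equation}
f_{g,h}=F_{g,h}+\chi_{g,h}\frac{E^{(p)}}{12}=\chi_{g,h}\Bigl(\frac{\eta^3\Sigma}{24}+\frac{E^{(p)}}{12}\Bigr)-\eta^3\Sigma_{g,h}.\label{f}
\end{equation}
By (\ref{dmz}) the series in parentheses is $p$-integral, and for $p=2$ it is integral. Also $q^{-1/8}\eta^3$ is a unit of $\bZ[[q]]$. Consider a linear combination over $h$ whose $\chi$-part is $\mathfrak p$-integral. Its $f$-part is then $\mathfrak p$-integral up to a given level exactly when its $\Sigma$-part is.

Apply this first to a single $h$, using $E^{(2)}$ for every $\mathfrak p$. When $\chi_{g,h}\ne0$ the multiplier in (i) is trivial. Hence a group of index at most $3\cdot32$ acts on $f_{g,h}$ by scalars, and Sturm's bound is $r\le16$. These levels are tested, so every $a_{g,h}(r)$ is an algebraic integer.

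\paragraph{Reduction to $p$-groups.}
Write $N=N_pN'$, with $N_p$ the $p$-part, and correspondingly $g=g_pg'$. By Brauer's theorem \cite[\S10]{Serre}, a multiple prime to $p$ of any character is an integer combination of characters induced from subgroups $\langle h_0\rangle\times P$. Here $h_0$ has order prime to $p$ and $P$ is a $p$-group. It therefore suffices to show, for all such $h_0$ and $P$, that $u\mapsto a_{g,h_0u}(r)$ has $\mathfrak p$-integral multiplicities on $P$.

This property passes to subgroups. So we may replace $P$ by the group $Q$ generated by $P$, $\tilde g^{N'}$ and the central roots of unity. Its image $\overline Q$ in $M_{24}$ is a $p$-group containing $g_p$. If $\overline Q=\langle g_p\rangle$, our function is $a_{g,h_0}(r)$ times a linear character of $Q$, and we are done.

Assume now that $\overline Q\ne\langle g_p\rangle$. For an irreducible character $\lambda$ of $Q$ put
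\begin{equation}
f=\frac1{|Q|}\sum_{u\in Q}\overline{\lambda(u)}\,f_{g,h_0u}.
\end{equation}
By (v), its $\chi$-part and its tested coefficients are $\mathfrak p$-integral. We must show that the tested levels reach Sturm's bound. By (\ref{three}), $T^{N'}$ acts on $f$ by a scalar, because $\tilde g^{N'}$ is central in $Q$.

Inside $M_{24}$ we have $\langle g,h_0u\rangle=\langle g',h_0\rangle\times\langle g_p,u\rangle$. Suppose the first factor is not cyclic. By (iii), a non-zero term would require $p$ to be odd and this factor to be one of the four exceptional 2-groups. But it is centralized by the non-trivial $p$-group $\overline Q$. Thus $f=0$ in this case.

Otherwise $\langle g',h_0\rangle=\langle k_0\rangle$, of order $m$ say, and $(g',h_0)=(1,k_0)\gamma_0$ for some $\gamma_0$. We claim that $f$ is invariant under
\begin{equation}
\Gamma'=\Gamma^s(L)\cap\gamma_0^{-1}\Gamma_0(\Lambda(k_0))\gamma_0 .
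\end{equation}
This is clear for $E^{(p)}$. A term with $\langle g_p,u\rangle$ non-cyclic is zero unless $p=2$, and is then invariant under $\Gamma^s(16)$.

If $\langle g_p,u\rangle=\langle v\rangle$, the Chinese remainder theorem gives $\gamma\equiv\gamma_0\pmod{\Lambda(k_0)}$ with $(1,v)\gamma=(g_p,u)$. Then $F_{g,h_0u}$ is a multiple of $F_{k_0v}|\gamma$, which is invariant under $\gamma^{-1}\Gamma_0(\Lambda(k_0)\Lambda(v))\gamma$. This group contains $\Gamma'$, since $\Lambda(v)$ divides $L$. The claim follows.

Let $\Gamma=\langle\Gamma',T^{N'}\rangle$. The elements $T^{jN'}$, $0\le j<L$, lie in different cosets of $\Gamma'$, so $\Gamma$ has index at most $\kappa\,\psi(\Lambda(k_0))$. If $c$ is the lower left entry of $\gamma_0$, then $N'=m/\gcd(c,m)$. Hence $\Gamma$ lies in $\gamma_0^{-1}\Gamma_0(m)\gamma_0$, and its width satisfies $w\ge m/\gcd(c^2,m)$. Sturm's theorem needs only the levels with
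\begin{equation}
Nr\le N_p\,\frac{\gcd(c^2,m)}{\gcd(c,m)}\,\frac{\kappa\,\psi(\Lambda(k_0))}6.\label{bound}
\end{equation}

Since $k_0$ commutes with an element of order $p$, Appendix~\ref{AppA} leaves the classes listed below. The ratio of gcd's is 1, except that it may be 2 when $m=4$. For $p=2$ we have $N_2\le8$, and $N_2\le4$ if $k_0\ne1$. If $p$ is odd and divides $N$, then $p^2$ divides $|\overline Q|$, which forces $N_p=3$ and $k_0=1$. We obtain
\begin{equation*}
\begin{array}{c|l|c|c}
p&\text{classes of }k_0&\max\psi(\Lambda(k_0))&\text{maximum of (\ref{bound})}\\ \hline
2&\rm1A,3A,3B,5A,7AB&12&384\\
3&\rm1A,2A,2B,4A,4C,5A,7AB&24&288\\
5&\rm1A,2B,3A&6&12\\
7&\rm1A,2A,3B&12&48\\
11,\ 23&\rm1A&1&44
\end{array}
\end{equation*}
Every entry of the last column is below 490. Hence all multiplicities are integers.

\section{Positivity of the multiplicities}\label{AppC}

Write $\tau=x+iy$, $y_0=\sqrt3/2$ and $s=r-\frac18$, so that $X=\pi\sqrt{2s}$. Define
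\begin{equation}
\hS_{g,h}=\Sigma_{g,h}+\chi_{g,h}R,\qquad R=\sum_{n\ge0}(-1)^n\,\mathrm{erfc}\bigl((n+\tfrac12)\sqrt{2\pi y}\bigr)\,q^{-\frac12(n+\frac12)^2}.
\end{equation}
The function $\eta^3\hS_{1,1}$ transforms with weight two under $\SL$ \cite{Zwegers,EH2}. In particular $\hS_{1,1}(i)=0$. With (\ref{F}) and (ii), it also follows that
\begin{align}
|\hS_{(g,h)\gamma}(\tau)|&=|c\tau+d|^{-1/2}\,|\hS_{g,h}(\gamma\tau)|,\label{mod}\\
\hS_{g,1}(\tau)&=-(-i\tau)^{-1/2}\,\hS_{1,g}(-1/\tau).\label{S}
\end{align}
We have $|\chi_{g,h}|\le24$, and $\mathrm{erfc}\,t\le e^{-t^2}/(\sqrt\pi\,t)$ gives $24|R|\le6$ for $y\ge y_0$.

The exponents in $R$ are negative and lie in $-\frac18+\bZ$. They occur only when $\chi_{g,h}\neq0$, and then the levels lie in $\frac1N\bZ$. So for $s>0$ and any $y>0$,
\begin{equation}
a_{g,h}(r)=\frac1N\int_{-N/2}^{N/2}\hS_{g,h}(\tau)\,\ee(-s\tau)\,dx.\label{fourier}
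\end{equation}

\paragraph{A uniform bound.}
Let $\Sigma^+_{g,h}=\sum_{r>0}a_{g,h}(r)q^s$. Let $B$ be the supremum of $|\Sigma^+_{g,h}(\tau)|$ over all commuting pairs and all $y\ge y_0$. It is finite by (iv). We show that $B\le34$.

For $y<y_0$, choose $\gamma$ with $y'=\mathrm{Im}\,\gamma\tau\ge y_0$, and write $(g,h)=(g_1,h_1)\gamma$. Then $c\ne0$ and $y'\le1/(c^2y)$, so (\ref{mod}) gives
\begin{equation}
|\hS_{g,h}(\tau)|\le(|c|y)^{-1/2}\Bigl(B+6+2\delta_{g_1,1}\,e^{\pi/(4c^2y)}\Bigr).\label{global}
\end{equation}
For $r\ge21$, take $y=\pi/(2X)$ in (\ref{fourier}). This yields $|a_{g,h}(r)|\le(B+8)\sqrt X\,e^X$.

In this range $X\le s$, while $2\pi y_0>5.4$. Hence for $y\ge y_0$ the term of level $r$ in $\Sigma^+_{g,h}$ is at most $(B+8)e^{-4s}$ in modulus. All the terms with $r\ge21$ together contribute less than $\epsilon=10^{-30}(B+8)$. The levels $r<21$ are tested, so there $|a_{g,h}(r)|\le a_{g,1}(r)$. Since $s\ge0$, we conclude that
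\begin{equation}
|\Sigma^+_{g,h}(x+iy)|\le|\Sigma^+_{g,1}(iy_1)|+2\epsilon\qquad(y\ge y_1\ge y_0).\label{dom}
\end{equation}

Now use in turn the vanishing of $\hS_{1,1}(i)$, then (\ref{dom}), (\ref{S}) and the definition of $\hS$:
\begin{align*}
|\Sigma^+_{1,1}(i)|&\le2e^{\pi/4}+6\le10.4,\\
|\hS_{1,g}(i/y_0)|&\le(10.4+2\epsilon)+6+2e^{\pi/(4y_0)}\le21.4+2\epsilon,\\
|\hS_{g,1}(iy_0)|&\le y_0^{-1/2}(21.4+2\epsilon)\le23+3\epsilon,\\
|\Sigma^+_{g,1}(iy_0)|&\le(23+3\epsilon)+6+2e^{\pi y_0/4}\le33+3\epsilon.
\end{align*}
A last use of (\ref{dom}) gives $B\le33+5\cdot10^{-30}(B+8)$. Thus $B\le34$.

\paragraph{The coefficients.}
Let $r\ge21$, so that $X>20$, and now take $y=\pi/(4X)$. Then $|\ee(-s\tau)|=e^{X/4}$. Unless $g_1=1$ and $|c|=1$, the bound (\ref{global}) gives
\begin{equation}
|\hS_{g,h}(\tau)|\le y^{-1/2}\bigl(40+\sqrt2\,e^{X/4}\bigr).\label{minor}
\end{equation}
In the excluded case $(g,h)=(h_1^{\pm1},h_1^d)$. So (\ref{minor}) holds for all $x$ when $h\notin\langle g\rangle$.

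For $h=1$ and $|x|\le N/2$, put $\xi=-i\tau$ and $M(\tau)=2\xi^{-1/2}e^{\pi/(4\xi)}$. If $\mathrm{Im}(-1/\tau)\ge y_0$, then (\ref{S}) gives $|\hS_{g,1}-M|\le40y^{-1/2}$.

If $\mathrm{Im}(-1/\tau)<y_0$, then $|M|\le4y^{-1/2}$, and the excluded case cannot occur. Indeed it would require $N\mid d$. The value $d=0$ gives $y'=\mathrm{Im}(-1/\tau)<y_0$. Any other value gives $|c\tau+d|\ge\frac12$ and so $y'\le4y<y_0$. Therefore, on the whole segment,
\begin{equation}
|\hS_{g,1}-M|\le y^{-1/2}\bigl(44+\sqrt2\,e^{X/4}\bigr).
\end{equation}

Extend the segment to a Hankel contour by the half-lines $\mathrm{Im}\,\xi=\pm N/2$, $\mathrm{Re}\,\xi\le y$. On them $|\xi|\ge\frac12$ and $\mathrm{Re}(1/\xi)\le4y$. They contribute at most $4\sqrt2\,e^{\pi y}e^{X/4}/(2\pi s)$ to the integral of $M\ee(-s\tau)$, which is less than $y^{-1/2}e^{X/4}$. Expanding $e^{\pi/(4\xi)}$ and using Hankel's formula for $1/\Gamma$ gives
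\begin{equation}
\frac1i\int2\xi^{-1/2}e^{\pi/(4\xi)+2\pi s\xi}\,d\xi=\frac{4\pi\cosh X}X.
\end{equation}
Since $45+\sqrt2\,e^{X/4}\le2e^{X/4}$ and $2y^{-1/2}\le2.3\sqrt X$, we arrive at
\begin{equation}
\Bigl|a_{g,1}(r)-\frac{4\pi\cosh X}{NX}\Bigr|\le2.3\sqrt Xe^{X/2},\qquad|a_{g,h}(r)|\le2.3\sqrt Xe^{X/2}\quad(h\notin\langle g\rangle).
\end{equation}

For an admissible irreducible $\rho$ we have
\begin{equation}
m_\rho(r)=\frac1{|C(g)|}\sum_{h\in C(g)}a_{g,h}(r)\,\overline{\Tr_\rho h}.
\end{equation}
By (\ref{three}), each of the $N$ terms with $h\in\langle g\rangle$ equals $a_{g,1}(r)\dim\rho$. In the other terms $|\Tr_\rho h|\le\dim\rho$. This proves (\ref{main}).

It follows that $m_\rho(r)>0$ whenever $|C(g)|\le e^{X/2}/(0.37X^{3/2})$. The right side increases for $X\ge20$, and
\begin{equation*}
\begin{array}{c|c|c|c|c}
N&\max|C(g)|&r\ge&X>&e^{X/2}/(0.37X^{3/2})>\\ \hline
1&244823040&127&50&5\cdot10^8\\
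2,\ 3&21504&46&30&5\cdot10^4\\
\ge4&384&21&20&600
\end{array}
\end{equation*}
The levels below these thresholds have $Nr<483$, so they are tested. All multiplicities are thus non-negative, and with Appendix~\ref{AppB} this proves Theorem~1.

\section{Uniqueness of the twining genera}\label{AppD}

Define $F'_k$ from $Z'_k$ as in (\ref{F}). It is a holomorphic form of weight two on $\Gamma_0(o(k))$ with the given multiplier. If this multiplier is non-trivial, setting $z=0$ shows that $\chi'(k)=0$. In that case $F'_k$ also vanishes at the cusp 0, where the multiplier is $\ee(\nu/\ell(k))$. We compare with the known solution, whose first five representations are
\begin{equation}
45\oplus\overline{45},\quad231\oplus\overline{231},\quad770\oplus\overline{770},\quad2\cdot2277,\quad2\cdot5796.
\end{equation}

\paragraph{The first level.}
Suppose $k$ has order $p\in\{2,3,5,7\}$ and trivial multiplier. The forms of weight two on $\Gamma_0(p)$ are the multiples of $E^{(p)}=1+\frac{24}{p-1}q+\cdots$. Put $\delta=24-\chi'(k)$. Comparing the first two coefficients with the help of (\ref{dmz}) gives
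\begin{equation}
F'_k=\frac\delta{12}E^{(p)},\qquad90-\Tr_{K'_1}k=\frac{4p-2}{p-1}\,\delta.\label{prime}
\end{equation}
For $k\in\rm7A$ the factor is $13/3$, so 13 divides $90-\Tr_{K'_1}k$ in $\bZ[\beta]$.

The only possible non-trivial constituents of $K'_1$ are $23$, $45$ and $\overline{45}$. If their multiplicities are $m_1,m_2,m_3$, then
\begin{equation}
90-\Tr_{K'_1}k=21m_1+45m_2+46m_3+(m_3-m_2)\beta.
\end{equation}
As $23m_1+45(m_2+m_3)\le90$, divisibility by 13 leaves $(m_1,m_2,m_3)=(0,0,0)$ or $(0,1,1)$.

In the first case $\delta=0$ and $Z'_k=Z_{1,1}$. Then $k$ acts trivially on every $K'_n$, and so does the simple group $M_{24}$, contrary to assumption. Hence $K'_1=45\oplus\overline{45}$. Now (\ref{prime}) gives $Z'_k=Z_{1,k}$ on the classes 2A, 3A, 5A and 7AB.

\paragraph{The multiplier.}
For 2B and 3B, a trivial multiplier would turn (\ref{prime}) into $80=6\delta$ and $84=5\delta$ respectively. Neither has an integer solution, so $\nu$ is prime to 6. Thus $\chi'(k)=0$ whenever $\ell(k)>1$. Consider the classes 2B, 3B and 4C, for which
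\begin{equation}
F_k=\frac{2\eta(\tau)^8}{\eta(2\tau)^4},\qquad\frac{2\eta(\tau)^6}{\eta(3\tau)^2},\qquad\frac{2\eta(\tau)^4\eta(2\tau)^2}{\eta(4\tau)^2}.
\end{equation}
We have $F'_k/F_k=1+O(q^2)$. So $d\log(F'_k/F_k)$ is a one-form on the sphere $X_0(o(k))$ with only simple poles and a zero at infinity.

The total order of vanishing of $F'_k$ is $\psi(o(k))/6\le1$, and a positive part of it lies at the cusp 0. Hence $F'_k$ has no zero at a non-elliptic point of the upper half-plane. The one-form therefore has at most two poles: the cusp 0, and either the elliptic point (orders 2 and 3) or the cusp $\frac12$ (order 4).

A non-zero one-form on the sphere has two more poles than zeros, so this one vanishes. Thus $F'_k=F_k$ on the three classes. The multipliers of 3B and 4C then give $\nu\equiv1\pmod{12}$.

\paragraph{The next four levels.}
The characters of $K'_n$ and $K_{1,n}$ now agree on all six classes of the character table in Appendix~\ref{AppA}. By that table, each of the expressions
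\begin{align*}
&\rho({\rm1A})+77\rho({\rm3A}),\\
&\rho({\rm1A})+20\rho({\rm2A})+70\rho({\rm3B}),\\
&\rho({\rm1A})+200\rho({\rm3A})+759\rho({\rm5A}),\\
&\rho({\rm1A})+36\rho({\rm2A})-60\rho({\rm2B})+292\rho({\rm3A})+130\rho({\rm3B})
\end{align*}
is non-negative on every irreducible character $\rho$. They vanish exactly in degrees 231, 770, 2277 and 5796 respectively. Hence they vanish on $K_{1,2},\dots,K_{1,5}$, and so on $K'_2,\dots,K'_5$.

The latter are true representations, so each consists of two irreducibles of the corresponding degree. Put $D_n=\Tr_{K'_n}k-\Tr_{K_{1,n}}k$. Then $D_n=0$ for $n\le5$, except possibly for $D_2=\pm\sqrt{-15}$ when $o(k)=15$ and $D_3=\pm\sqrt{-23}$ when $o(k)=23$.

\paragraph{The remaining classes.}
Put $D=\chi'(k)-\chi_{1,k}$, an algebraic integer. Then
\begin{equation}
F'_k-F_k=\sum_jb_jq^j=D\,\frac{\eta^3\Sigma}{24}-(1-3q+5q^3-\cdots)\sum_nD_nq^n.\label{diff}
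\end{equation}
We already know that $D=0$ if $\ell(k)>1$. The classes left have $\ell(k)=1$ and order $n\in\{4,6,8,11,14,15,23\}$. For these $n$, the forms of weight two on $\Gamma_0(n)$ are spanned by the series $dE_2(d\tau)-E_2(\tau)$ with $d\mid n$ and by the cusp forms listed below. All of them satisfy the relation in the third column. Applying it to (\ref{diff}) and using (\ref{dmz}) gives the last column.
\begin{equation*}\small
\begin{array}{c|l|l|l}
n&\text{cusp forms}&\text{relation}&\text{result}\\ \hline
4,8&\text{none}&b_3=4b_1&D=0\\
6&\text{none}&b_5=6b_1&D=0\\
11&q-2q^2-q^3+\cdots&b_3=b_1+b_2&D=0\\
14&q-q^2-2q^3+q^4+O(q^6)&b_5=2b_1+b_3&D=0\\
15&q-q^2-q^3-q^4+\cdots&b_4=b_1+2b_2&D_2=2D\\
23&q-q^3+\cdots,\ \ q^2-2q^3+\cdots&b_1+2b_2+b_3=12b_0&D_3=27D
\end{array}
\end{equation*}
Neither $\sqrt{-15}/2$ nor $\sqrt{-23}/27$ is an algebraic integer. So in every case $D=0$ and $F'_k-F_k=O(q^6)$. A non-zero form of weight two vanishes to order at most $\psi(o(k))/6\le16/3$. Hence $Z'_k=Z_{1,k}$ for all $k$, which proves Theorem~2.

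The theorem fails if the $K'_n$ may be virtual. The function equal to 11 on the class 11A and zero elsewhere is the virtual character $\sum_\rho\rho({\rm11A})\rho$. Adding $11\eta(\tau)^2\eta(11\tau)^2$ to $F_{\rm11A}$ therefore gives a second virtual solution.

\end{document}
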